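# The Rate of Locally Repairable Codes with Nested Repair Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A locally repairable code (LRC) has locality $r$ and availability $t$ if each symbol has $t$ disjoint repair sets of size at most $r$. For fixed $r\geqslant 4$ and growing $t$, the best rate is unknown even up to a power of $t$. Reed-Muller codes give rate $\Theta((\log t)^{r-1}/t)$, while the general upper bounds are polynomially larger.

In this work, we close the polynomial gap for codes whose repair sets are *nested*, meaning that they are compatible with a chain of partitions of the coordinates with bounded branching. No symmetry is assumed. First, we show that every such code has rate at most $t^{-1+o(1)}$. This holds for every fixed $r$, over any alphabet, and without linearity. Next, we obtain the bound $O((\log t)^{r-1}/t)$ when the local checks are orthogonal. Finally, we prove the same bound for binary linear codes whose repair sets are given by triangular maps with arbitrary non-linear offsets. A binary linear code meets the last two bounds up to a factor depending only on $r$. The problem for unrestricted repair sets remains open.

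## I. Introduction

A storage system should be able to rebuild a lost symbol from a few other nodes. When a symbol is in high demand, it should be able to do so in many disjoint ways, so that requests can be served in parallel. These two requirements are measured by locality [8] and availability. A code in which every symbol has $t$ pairwise disjoint repair sets of size at most $r$ is called an $(r,t)_a$-LRC. Huang, Yaakobi, Uchikawa, and Siegel [10] studied such codes over the binary field. They extended the alphabet-dependent bound of Cadambe and Mazumdar [5] to availability, and identified one-step majority-logic decodable codes as a natural source of examples.

The basic question is how much storage availability costs. Tamo and Barg [16] proved that an $(r,t)_a$-LRC of length $n$ and dimension $k$ satisfies

$$\frac kn\leqslant\prod_{j=1}^{t}\Big(1+\frac1{jr}\Big)^{-1}=O(t^{-1/r}). \tag{1}$$

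Binary codes of rate $r/(r+t)$ were given in [17]. For fixed $r$ and large $t$, codes derived from Reed-Muller (RM) codes do better, with

$$\frac kn=\Theta\Big(\frac{(\log t)^{r-1}}{t}\Big). \tag{2}$$

When $t$ is proportional to $n$, an $(r,t)_a$-LRC is an $r$-query locally correctable code (LCC), and whether (2) is optimal is a long-standing question. For $r=3$, polylogarithmic upper bounds on the dimension of binary linear LCCs were proved in [13] and sharpened in [1]. For $r\geqslant4$, the general bounds in the literature, which go back to [11], [12], are polynomial in $n$. Polylogarithmic bounds for every $r$ are known for affine-invariant codes [3], [4].

There is reason to look beyond affine symmetry. If only the information symbols must be repaired, then RM codes are far from optimal. Ball, Podolskii, and Prior [2] recently constructed three-query binary linear locally decodable codes of length $\exp\exp(O((\log\log k)^3))$. Their queries are generated in stages, each of which adds a fresh random pad to a non-linear function of the earlier stages. One may ask whether repair sets generated in stages can also beat (2) for all symbols.

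In this paper, we study this question through the notion of nested repair sets. Our contributions are as follows.

For arbitrary nested repair sets, we prove that the rate is at most $t^{-1+o(1)}$ (Theorem 5). The code may be non-linear, the repair function may differ from one repair set to another, and the bound does not depend on the alphabet size. In particular, LCCs of this kind have superpolynomial length for every constant number of queries.

For orthogonal checks, as in the 4-cycle free codes used for majority-logic decoding, we show that (2) is optimal among nested structures (Theorem 7). This also gives a rank bound for every transversal design in terms of its quotients.

For binary linear codes with triangular repair, which models the staged queries described above, we show that (2) is optimal without any orthogonality assumption (Theorem 10).

These results fall short of a solution to the general problem, since we do not know how to remove the nesting assumption. The proofs of Theorems 5 and 7 use only which symbols determine which others. Dvir, Gopi, Gu, and Wigderson [7] showed that arguments of this type cannot give subpolynomial bounds on the dimension for unrestricted repair sets when $r\geqslant 3$.

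The paper is arranged as follows. Section II defines nested repair sets and states the general bound. Section III treats orthogonal checks, and Section IV treats triangular repair. Section V gives the matching construction and a comparison with earlier work. Section VI concludes.

## II. Definitions and Bounds

Let $[n]=\{1,\ldots,n\}$, and assume throughout that $r\geqslant2$. A code $\mathcal C$ of length $n$ over an alphabet of size $q$ has dimension $k=\log_q|\mathcal C|$. Let $\boldsymbol c$ be a uniformly random codeword. For $X,Y\subseteq[n]$, we write $H(X)$ and $H(X|Y)$ for the entropies $H(\boldsymbol c_X)$ and $H(\boldsymbol c_X|\boldsymbol c_Y)$ in base $q$. Thus $H(X)\leqslant|X|$ and $H([n])=k$.

**Definition 1.** *A partition chain with ratios $b_1,\ldots,b_h\geqslant2$ is a sequence of partitions of $[n]$ into classes of levels $0,1,\ldots,h$. The level-$0$ classes are the singletons. Each level-$j$ class, $j\geqslant1$, is the union of $b_j$ classes of level $j-1$, called its children. The order of the chain is $t=b_1\cdots b_h$, and its branching is $b=\max_j b_j$.*

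We say that a tuple $(Y_0,\ldots,Y_r)$ of classes lies *inside* $(X_0,\ldots,X_r)$ if $Y_l\subseteq X_l$ for all $l$.

**Definition 2.** *Fix a code $\mathcal C$ and a partition chain.*

*1) A level-$0$ frame is a tuple $(\{x_0\},\ldots,\{x_r\})$ such that, on $\mathcal C$, the symbol $c_{x_0}$ is a function of $c_{x_1},\ldots,c_{x_r}$.*

*2) For $j\geqslant1$, a tuple $(X_0,\ldots,X_r)$ of level-$j$ classes is a level-$j$ frame if there is a nonempty multiset of level-$(j-1)$ frames inside it with the following property. For each $l\in[r]$, all pairs consisting of a child of $X_0$ and a child of $X_l$ occur equally often in positions $0$ and $l$.*

*3) The code has nested repair sets of locality $r$, order $t$, and branching $b$ if every level-$h$ class occurs in position $0$ of a level-$h$ frame.*

In other words, a repair set is chosen from coarse to fine, and at every step each helper moves to a uniformly random child of its current class. The $r$ helpers may be correlated with one another in any way.

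Induction on the level gives the following property, which we use repeatedly.

**(P)** Let $(X_0,\ldots,X_r)$ be a level-$j$ frame, let $l\in[r]$, and let $i\leqslant j$. For any level-$i$ classes $X'\subseteq X_0$ and $Y\subseteq X_l$, some level-$i$ frame inside it has $X'$ in position $0$ and $Y$ in position $l$.

In particular, if the code has nested repair sets, then every class of every level occurs in position $0$ of a frame.

The order $t$ is the availability supplied by the structure, up to a factor depending on $r$. At most $t$ repair sets inside one level-$h$ frame can be pairwise disjoint, since all of them meet $X_1$. The converse is the next lemma.

**Lemma 3.** *In a code with nested repair sets of locality $r$ and order $t$, every symbol has at least $(t-r)/r^2$ pairwise disjoint repair sets.*

*Proof:* Fix a coordinate $x$, and start from a level-$h$ frame with $x\in X_0$. At each level, choose uniformly among the members of its multiset whose class in position $0$ contains $x$. This ends in a level-$0$ frame with $x_0=x$, in which each $x_l$, $l\in[r]$, is uniform on a class of size $t$. Suppose that $u$ disjoint repair sets have been found. The random set $\{x_1,\ldots,x_r\}$ meets one of them or contains $x$ with probability at most $r(ru+1)/t$. Hence another repair set can be added as long as $u<(t-r)/r^2$. ■

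Let $D_j$ denote the maximum of $H(X)$ over all level-$j$ classes $X$. The key to the general bound is that the helpers can be eliminated one at a time, each at its own level. The proofs of the following lemma and theorem are given in Appendix A and Appendix B.

**Lemma 4.** *Let $\mathcal C$ have nested repair sets of locality $r$ and branching $b$. For all integers $0\leqslant j_1\leqslant\cdots\leqslant j_r\leqslant j_{r+1}=j\leqslant h$,*

$$D_j\leqslant\sum_{i=1}^{r}b^{\,j-j_{i+1}}D_{j_i}. \tag{3}$$

**Theorem 5.** *Let $\mathcal C$ be a code over any finite alphabet with nested repair sets of locality $r$, order $t$, and branching $b$. Let $\lambda=\lceil\log_b r\rceil$. Then, for every integer $K\geqslant2$,*

$$\frac kn\leqslant\frac{D_h}{t}\qquad\text{and}\qquad\log_bD_h\leqslant2\lambda K^{r-1}+\frac hK. \tag{4}$$

*Consequently, for fixed $r$ and $b$,*

$$\frac kn\leqslant\frac1t\exp\Big(O\big((\log t)^{1-1/r}\big)\Big). \tag{5}$$

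When $t=\Omega(n)$, bound (5) says that $n\geqslant\exp\big(\Omega((\log k)^{r/(r-1)})\big)$.

**Remark 1** The minimum distance $d$ can be included by the shortening argument of [5], [10]. Let $k^{(q)}_{opt}(n',d)$ be the largest dimension of a length-$n'$ code with minimum distance at least $d$, taken to be $0$ if $n'<d$. If $\mathcal I$ is a union of $x$ level-$h$ classes, then $k=H(\mathcal I)+H([n]\,|\,\mathcal I)$. Therefore,

$$k\leqslant\min_{0\leqslant x\leqslant n/t}\Big\{xD_h+k^{(q)}_{opt}(n-xt,d)\Big\}. \tag{6}$$

In [10, Theorem 4], the removed coordinates are charged at least $(r-1)/r$ units of dimension each. In (6), they are charged $t^{-1+o(1)}$ each.

## III. Codes with Orthogonal Checks

In this section, we sharpen Theorem 5 when all $r+1$ symbols of a check play the same role. We then apply the result to 4-cycle free codes.

### A. An Optimal Bound

**Definition 6.** *A level-$0$ frame is orthogonal if each of its $r+1$ symbols is a function of the other $r$. A level-$j$ frame is orthogonal if its multiset can be chosen to consist of orthogonal frames, and to satisfy the equal-occurrence condition for every pair of distinct positions. A code has orthogonal nested repair sets if every level-$h$ class occurs in position $0$ of an orthogonal frame.*

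For orthogonal frames, property (P) holds for every pair of positions and yields orthogonal frames.

**Theorem 7.** *Let $u_j=1+\sum_{i=1}^{j}(b_i-1)$. For a code over any finite alphabet, every orthogonal level-$h$ frame satisfies $H(X_0\cup\cdots\cup X_r)\leqslant r\,u_h^{r-1}$. Hence a code with orthogonal nested repair sets satisfies*

$$\frac kn\leqslant\frac{r\big(1+(b-1)\log_2t\big)^{r-1}}{t}. \tag{7}$$

*Proof:* For $S\subseteq\{0,\ldots,r\}$, let $X_S=\bigcup_{l\in S}X_l$, and let $\overline S$ be the complement of $S$. Define $F_s(j)$ as the maximum of $H(X_S|X_{\overline S})$ over all orthogonal level-$j$ frames and all $S$ with $|S|=s$.

By (P), each coordinate of $X_p$ occurs in position $p$ of an orthogonal level-$0$ frame inside the given frame. So any one class of the frame is determined by the other $r$. This gives $F_1(j)=0$ and $F_s(0)\leqslant s-1$.

Now let $s\geqslant2$ and $j\geqslant1$. Fix an orthogonal level-$j$ frame, a set $S$ of size $s$, and a position $p\in S$. Choose an orthogonal level-$(j-1)$ frame $(Y_0,\ldots,Y_r)$ inside it. For each $l\in S\setminus\{p\}$ and each child $X'\neq Y_l$ of $X_l$, choose another such frame $(Y'_0,\ldots,Y'_r)$ with $Y'_p=Y_p$ and $Y'_l=X'$. There are at most $(s-1)(b_j-1)$ of these additional frames.

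The set $Y_S$ and the sets $Y'_{S\setminus\{p\}}$ together cover $X_{S\setminus\{p\}}$. The latter, together with $X_{\overline S}$, determines $X_p$. Thus,

$$H(X_S|X_{\overline S})\leqslant H(Y_S|X_{\overline S})+\sum_{Y'}H\big(Y'_{S\setminus\{p\}}\,\big|\,Y_p\cup X_{\overline S}\big).$$

We have $Y_{\overline S}\subseteq X_{\overline S}$ and $Y'_{\overline S\cup\{p\}}\subseteq Y_p\cup X_{\overline S}$. Since conditioning does not increase entropy,

$$F_s(j)\leqslant F_s(j-1)+(s-1)(b_j-1)F_{s-1}(j-1). \tag{8}$$

We claim that $F_s(j)\leqslant(s-1)u_j^{s-2}$ for $s\geqslant2$. This is true for $j=0$. For $s=2$, it follows from (8) because $F_1=0$. For $s\geqslant3$, induction on $j$ and the binomial theorem give

$$F_s(j)\leqslant(s-1)\Big(u_{j-1}^{s-2}+(s-2)(b_j-1)u_{j-1}^{s-3}\Big)\leqslant(s-1)u_j^{s-2}.$$

Taking $s=r+1$ proves the first statement. Bound (7) follows since there are $n/t$ classes of level $h$, and $h\leqslant\log_2t$. ■

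### B. Codes from Transversal Designs

A *transversal design* of order $t$ consists of $r+1$ disjoint groups of $t$ points and a collection of blocks. Each block has one point in each group, and any two points from different groups lie in exactly one block. A parity-check matrix whose row supports are the blocks is 4-cycle free, and it defines an $(r,t)_a$-LRC of length $(r+1)t$.

A *quotient* of the design is a partition of the groups into classes of equal size, such that the distinct images of the blocks form a transversal design on the classes. The partition into points and the partition into whole groups are always quotients.

**Corollary 8.** *Suppose that a transversal design has a partition chain consisting of quotients, running from points to whole groups, with ratios $b_1,\ldots,b_h$. Then, over any finite field, every parity-check matrix whose row supports are the blocks defines a code of dimension*

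$$k\leqslant r\Big(1+\sum_{j=1}^{h}(b_j-1)\Big)^{r-1}.$$

*Proof:* The blocks are orthogonal level-$0$ frames. Take a block of the level-$j$ quotient, and take children of two of its classes. Exactly one block of the level-$(j-1)$ quotient contains these two children. Its image contains both parents, so it lies inside the given block. By induction, all blocks of all quotients are orthogonal frames. At level $h$ there is a single frame, which covers all coordinates, and Theorem 7 applies. ■

Hence, for fixed $r$, such a code can have dimension $t^{\Omega(1)}$ only if every chain of quotients contains a ratio of size $t^{\Omega(1)}$.

**Example 1.** Let $p>r$ be a prime, and let $G$ be any group of order $t=p^h$. Take $r+1$ copies of $G$ and the blocks $(x,xv,\ldots,xv^r)$, for $x,v\in G$. This is a transversal design, since $v\mapsto v^m$ is a bijection for $1\leqslant m\leqslant r$. A chief series of $G$ gives a chain of quotients with all ratios equal to $p$. Thus $k\leqslant r(1+(p-1)h)^{r-1}$, whatever the nilpotency class of $G$ and whatever nonzero coefficients are used.

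**Example 2.** Let $b\geqslant r$ be a prime power, and start from a single block. Replace each point by $b$ points, and each block by a transversal design of order $b$ on the corresponding points. Repeat this $h$ times. The small designs may be chosen independently for different blocks, so the construction imposes no symmetry. Corollary 8 still gives $k\leqslant r(1+(b-1)h)^{r-1}$.

## IV. Binary Linear Codes with Triangular Repair

Theorem 7 requires the helpers to be pairwise independent. In the decoders of [2], different queries share most of their randomness. In this section, we allow such correlations and still obtain the optimal bound.

Let $V=V_1\times\cdots\times V_h=\mathbb F_2^m$, where the $V_j$ are nonzero binary vector spaces, and let $t=2^m$. We write $x=(x_1,\ldots,x_h)$ for an element of $V$.

**Definition 9.** *A binary linear code with coordinate set $\Omega\times V$ has triangular repair if the following holds for each $\omega\in\Omega$. There are $\omega_1,\ldots,\omega_r\in\Omega$ and a binary vector space $W=W_1\times\cdots\times W_h$ such that every codeword satisfies*

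$$c(\omega,x)=\sum_{l=1}^{r}c\big(\omega_l,z_l(x,v)\big),\qquad x\in V,\ v\in W, \tag{9}$$

*where the $j$th component of $z_l(x,v)$ is*

$$A_{l,j}x_j+B_{l,j}v_j+\pi_{l,j}(x_{j+1},v_{j+1},\ldots,x_h,v_h). \tag{10}$$

*Here $A_{l,j}:V_j\to V_j$ is linear, $B_{l,j}:W_j\to V_j$ is linear and onto, and $\pi_{l,j}$ is an arbitrary function. All of these may depend on $\omega$.*

Such a code has nested repair sets of order $t$. A level-$j$ class is obtained by fixing $\omega,x_{j+1},\ldots,x_h$, and a level-$j$ frame by also fixing $v_{j+1},\ldots,v_h$. The next bound does not depend on the number of stages or on their sizes.

**Theorem 10.** *A binary linear code with triangular repair satisfies*

$$\frac kn\leqslant\frac1t\sum_{i=0}^{r-1}\binom{\log_2t}{i}. \tag{11}$$

*Proof:* Represent every binary function by its multilinear polynomial. The *type* of a monomial is $\delta=(\delta_1,\ldots,\delta_h)$, where $\delta_j$ is its total degree in the coordinates of $x_j$ and $v_j$. Order the types lexicographically, with $\delta_1$ most significant. This order is compatible with addition.

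Let $c$ be a nonzero codeword. Let $\delta$ be the largest type that occurs in any of the polynomials $c(\omega',\cdot)$, $\omega'\in\Omega$. Write $G_{\omega'}$ for the part of $c(\omega',\cdot)$ of type $\delta$, and choose $\omega$ with $G_\omega\neq0$. We show that $G_\omega$ has total degree at most $r-1$.

First, we extract the part of type $\delta$ from (9). The linear terms in (10) have as their type the $j$th unit vector. Every monomial of $\pi_{l,j}$ has a smaller type, because the first $j$ entries of its type are zero. Replacing a square $y^2$ by $y$ also lowers the type. Let $A_l$ and $B_l$ be the block-diagonal maps with blocks $A_{l,j}$ and $B_{l,j}$. Let $J$ be the ideal generated by the squares of all the variables. Then

$$G_\omega(x)\equiv\sum_{l=1}^{r}G_{\omega_l}(A_lx+B_lv)\pmod J. \tag{12}$$

Next, let $\xi_1,\ldots,\xi_r\in V$. Since $B_l$ is onto, there is $\nu_l\in W$ with $A_l\xi_l+B_l\nu_l=0$. Let $\partial_l$ be the formal derivative in the direction $(\xi_l,\nu_l)$. By the chain rule, $\partial_l$ annihilates the $l$th term on the right of (12). These derivatives commute, and they map $J$ into itself because the characteristic is $2$. Therefore, $\partial_1\cdots\partial_rG_\omega\in J$. This polynomial is multilinear, so it is zero.

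Suppose that $G_\omega$ has a monomial containing at least $r$ variables. Take $\xi_1,\ldots,\xi_r$ to be the unit vectors of $r$ of them. Then $\partial_1\cdots\partial_rG_\omega\neq0$, which is a contradiction.

Hence every nonzero codeword has a nonzero coefficient of degree at most $r-1$ in some $c(\omega,\cdot)$. The linear map that sends a codeword to all of these coefficients is injective, so $k\leqslant|\Omega|\sum_{i<r}\binom mi$. Since $n=|\Omega|t$, we obtain (11). ■

**Remark 2** The proof uses the repair of all symbols when it selects $\omega$. If only some parts of the code must be repaired, then the largest type may occur among the helpers alone and cancel there. This is why Theorem 10 does not conflict with [2].

## V. A Matching Construction

### A. The Construction

We recall a standard binary form of the RM code, which shows that bounds (7) and (11) have the right order. Let $Q=2^e$ be the smallest power of $2$ with $Q\geqslant r+1$, and let $M\geqslant r-1$.

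**Construction A**

**Step 1:** Choose distinct $a_0,\ldots,a_r\in\mathbb F_Q$, and set $\mu_l=\prod_{i\neq l}(a_l-a_i)^{-1}$.

**Step 2:** Take as the message a homogeneous multilinear polynomial $f$ of degree $r-1$ in $M$ variables over $\mathbb F_Q$.

**Step 3:** For $0\leqslant l\leqslant r$ and $x\in\mathbb F_Q^M$, store the bit $c(l,x)=\mathrm{Tr}(\mu_lf(x))$, where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. ■

**Theorem 11.** *Construction A gives a binary linear $(r,t)_a$-LRC with $t=Q^M$, $n=(r+1)t$, and $k=e\binom M{r-1}$. It has triangular repair, and it has orthogonal nested repair sets of order $t$ and branching $Q$.*

*Proof:* By Lagrange interpolation, $\sum_l\mu_lg(a_l)=0$ for every univariate polynomial $g$ of degree at most $r-1$. Hence $\sum_lc(l,y+a_lv)=0$ for all $y,v\in\mathbb F_Q^M$.

The supports of these checks form a transversal design of order $t$, so the code has availability $t$. Deleting the $M$ coordinates one at a time gives a chain of quotients with all ratios equal to $Q$. The helpers of $(l,x)$ are the coordinates $(i,x+(a_i-a_l)v)$, $i\neq l$, and they have the form (10) with a single stage.

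Finally, $\mathrm{Tr}(\mu_0f)=\sum_{i<e}(\mu_0f)^{2^i}$. Different values of $i$ contribute different monomials, and all individual degrees are below $Q$. So this function vanishes only if $f=0$, which gives the dimension. ■

The rate of this code is $\Theta((\log t)^{r-1}/t)$. Thus bounds (7) and (11) are attained up to factors depending only on $r$, and the exponent of $t$ in (5) cannot be improved.

### B. Comparison to Existing Results

Table I lists the bounds for fixed $r$ and, where relevant, fixed branching.

TABLE I

UPPER BOUNDS ON THE RATE OF CODES WITH AVAILABILITY

| Reference | Assumption on the repair sets | Codes | Rate |
|---|---|---|---|
| [16] | none | any | $O(t^{-1/r})$ |
| [12] | $r$ even, $t=\Omega(n)$ | binary | $O(t^{-2/r}\log t)$ |
| [1] | $r=3$, $t=\Omega(n)$ | binary linear | $O(t^{-1}\log^2t\,\log\log t)$ |
| [4] | $t=\Omega(n)$ | affine-invariant, fixed field and alphabet | $O(t^{-1}\log^{r-1}t)$ |
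| Theorem 5 | nested | any | $t^{-1}\exp(O(\log^{1-1/r}t))$ |
| Theorem 7 | orthogonal nested | any | $O(t^{-1}\log^{r-1}t)$ |
| Theorem 10 | triangular | binary linear | $O(t^{-1}\log^{r-1}t)$ |

The closest earlier results are those of Ben-Sasson and Sudan [3] and of Bhattacharyya and Gopi [4]. They assume that the code is invariant under an affine group, whereas our assumptions concern only the positions of the repair sets. The result of [4] also covers decoders that may err on uncorrupted codewords, which ours do not.

For $r=2$, the connection between the rank of a design and its subdesigns or quotients is classical [6], [15]. Corollary 8 gives an upper bound of this kind for every block size. The differentiation step in Theorem 10 is an algebraic form of the usual elimination of terms by repeated differences, as in [9]. The ordering by types is what removes the non-linear offsets. Construction A rests on the well-known local correction of polynomials along lines; see, e.g., [14].

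## VI. Conclusion

We studied the rate of codes whose repair sets are compatible with a chain of partitions. For every fixed locality and branching, we showed that the rate is at most $t^{-1+o(1)}$ over any alphabet. For orthogonal checks, and for binary linear codes with triangular repair, we showed that RM codes are optimal up to a constant factor. Any code that beats them by a power of $t$ must therefore draw its availability from repair sets with no such chain. We do not know whether (5) can be improved to $O((\log t)^{r-1}/t)$, or whether it holds without the nesting assumption.

## Appendix A
## Proof of Lemma 4

*Proof:* Define $E_0=0$ and

$$E_i=D_{j_i}+b^{\,j_{i+1}-j_i}E_{i-1},\qquad1\leqslant i\leqslant r.$$

Unrolling the recursion shows that $E_r$ is the right-hand side of (3).

**Claim 1** *For $0\leqslant i\leqslant r$, every frame $(X_0,\ldots,X_r)$ of level $j_{i+1}$ satisfies*

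$$H(X_0\,|\,X_{i+1}\cup\cdots\cup X_r)\leqslant E_i.$$

*Proof:* We use induction on $i$. By (P), every coordinate of $X_0$ occurs in position $0$ of a level-$0$ frame inside the given frame. So $X_0$ is determined by $X_1\cup\cdots\cup X_r$, which is the case $i=0$.

Let $i\geqslant1$, and put $Z=X_{i+1}\cup\cdots\cup X_r$. Fix one level-$j_i$ class $Y\subseteq X_i$. The class $X_0$ is the union of at most $b^{\,j_{i+1}-j_i}$ classes $X'$ of level $j_i$. For each of them, (P) provides a level-$j_i$ frame $(X'_0,\ldots,X'_r)$ inside the given frame with $X'_0=X'$ and $X'_i=Y$.

Since $X'_i\cup\cdots\cup X'_r\subseteq Y\cup Z$, the induction hypothesis gives $H(X'|Y\cup Z)\leqslant E_{i-1}$. The same class $Y$ serves every $X'$, so

$$H(X_0|Z)\leqslant H(Y)+\sum_{X'}H(X'|Y\cup Z)\leqslant D_{j_i}+b^{\,j_{i+1}-j_i}E_{i-1}=E_i.\qquad■$$

Every level-$j$ class occurs in position $0$ of a level-$j$ frame. Claim 1 with $i=r$ therefore gives $D_j\leqslant E_r$. ■

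## Appendix B
## Proof of Theorem 5

*Proof:* There are $n/t$ classes of level $h$, so $k\leqslant(n/t)D_h$ by subadditivity.

Set $s_{r+1}=0$ and $s_i=K(s_{i+1}+\lambda)$ for $i=r,\ldots,1$. Let

$$a=\frac{s_1}{K}=s_2+\lambda=\lambda(1+K+\cdots+K^{r-1})\leqslant2\lambda K^{r-1}.$$

**Claim 2** *For $0\leqslant j\leqslant h$, we have $D_j\leqslant b^{\,a+j/K}$.*

*Proof:* We use induction on $j$. If $j\leqslant s_2$, then $D_j\leqslant b^j\leqslant b^a$.

Suppose that $j>s_2$. Put $j_i=j-s_i$ for $2\leqslant i\leqslant r+1$, and $j_1=\max\{0,j-s_1\}$. Then $0\leqslant j_1\leqslant\cdots\leqslant j_r<j_{r+1}=j$. For every $i\in[r]$,

$$D_{j_i}\leqslant b^{\,a+(j-s_i)/K}. \tag{13}$$

Indeed, this is the induction hypothesis unless $i=1$ and $j<s_1$. In that case, the left-hand side is $D_0\leqslant1$ and the right-hand side is $b^{\,j/K}$. Now,

$$D_j\overset{(a)}{\leqslant}\sum_{i=1}^{r}b^{\,s_{i+1}}\,b^{\,a+(j-s_i)/K}\overset{(b)}{=}r\,b^{-\lambda}\,b^{\,a+j/K}\leqslant b^{\,a+j/K},$$

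where $(a)$ follows from Lemma 4 and (13), and $(b)$ follows from $s_i/K=s_{i+1}+\lambda$. ■

Claim 2 with $j=h$ proves (4). Choosing $K=\max\{2,\lceil h^{1/r}\rceil\}$ and using $h\leqslant\log_2t$ gives (5). ■
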